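\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\bk}{{\bf k}}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\im}{\mathop{\rm Im}}
\begin{document}

\title{Band-by-band decomposition of the Born effective charges\\
within connected sets of bands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Born effective charge, $Z^*$, is known to split into contributions from isolated sets of bands, each measuring a displacement of Wannier centers. We extend this decomposition to bands that touch, without restricting the nature of the contacts. Along an analytic path of atomic displacements, the contribution of each individual band is finite except at finitely many geometries. Its integral gives the displacement of the center of a single-band Wannier function, up to an explicit term that vanishes for all point nodes and for conical nodal lines. The exceptions cannot be removed: a fourfold axis can make a Wannier center move as $\lambda\ln(1/\lambda)$ for an atomic displacement $\lambda$. A decomposition into energy windows, however, exists at every geometry. It is obtained identically from the polarization, from an atomic force, or from a stationary expression.
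\end{abstract}
\maketitle

\section{Introduction}

When one sublattice of an insulator is displaced in zero macroscopic field, a polarization appears. The Born effective charge ($Z^*$) is the corresponding linear coefficient, and it fixes the infrared activity of the phonons. It is accessible from linear-response theory~\cite{BGT,GL} and from the Berry-phase theory of the polarization~\cite{KSV}. In ferroelectric oxides it can be far from the nominal ionic charge, and the origin of the anomaly has been located by asking which bands carry it~\cite{GGLM}.

Ghosez and Gonze~\cite{GG} put this analysis on a firm basis. They showed that the polarization formula, written in the diagonal gauge, assigns to a set of bands the displacement of its Wannier centers. Their result has two limitations. First, it contains energy denominators that vanish at band contacts, so that only disconnected sets could be separated. The nine O~$2p$ bands of BaTiO$_3$, which carry most of the anomaly, give a single number. Second, only one of the three usual routes to $Z^*$ led to the meaningful values. The force formula gave different ones, and no decomposition of the stationary formula was found.

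The purpose of this paper is to remove both limitations, as far as this is possible. The main result is that the Wannier interpretation holds for an {\it individual} band inside a connected set. We do not suppose that the contacts are generic. They may be points, lines or surfaces, of any multiplicity and dispersion, and they may move, appear or disappear as the atoms are displaced.

Section~II fixes the hypotheses and reviews earlier work. Section~III gives the estimates on which the rest depends. In Sec.~IV we decompose $Z^*$ into energy windows and bring the three routes into agreement. Section~V treats individual bands and their Wannier centers. In Sec.~VI we show, for the symmetry of the cubic perovskites and in a solvable model, that the exceptional cases allowed by our statements do occur. All the results are analytical.

\section{Overview of the existing decompositions of $Z^*$}

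\subsection{Notation and hypotheses}

We use atomic units. The wavevector is written $\bk=(k,\bk_\perp)$ in reduced coordinates of period $2\pi$. The reduced position conjugate to $k$ is $x$, and $\int[d\bk]$ is the average over the Brillouin zone (BZ). We treat the $x$ component of the dipole per cell, and the other two follow by permutation. The atoms follow a path $0\le\lambda\le1$, and $Z^{el}$ is the derivative of the electronic dipole with respect to $\lambda$. A {\it line} is obtained by varying $k$ alone. A {\it slice} is obtained by varying $(k,\lambda)$ at fixed $\bk_\perp$.

The one-electron Hamiltonian $H(\bk,\lambda)$ acts on cell-periodic functions. It has $M$ occupied bands of occupancy $s$, with projector $\Pi$, lying at least $E_g>0$ below the empty bands. We put $V=\partial_kH$ and $W=\partial_\lambda H$. The operator $W$ includes the self-consistent potential. It is supposed bounded, analytic in $\bk$ and continuous in $\lambda$.

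Because of the gap, $\Pi$ and $H\Pi$ are real-analytic in $\bk$~\cite{Kato}. Nothing more is needed at a fixed geometry. For statements about a whole path, we assume that they are analytic in $(\bk,\lambda)$ on a neighborhood of ${\rm BZ}\times[0,1]$. Time-reversal symmetry is not required.

\subsection{The decomposition into isolated sets of bands}

For a projector $P(\bk,\lambda)$, define the mixed Berry curvature $F[P]=i\Tr\,(P[\partial_\lambda P,\partial_kP])$. For a nondegenerate band, with $P_n=|u_n\rangle\langle u_n|$, it reads
\begin{equation}
F_n=2\im\langle\partial_ku_n|\partial_\lambda u_n\rangle
=2\im\sum_{m\ne n}\frac{V_{nm}W_{mn}}{(\epsilon_n-\epsilon_m)^2}.
\label{F}
\end{equation}
The diagonal-gauge contribution of Ref.~\cite{GG} is
\begin{equation}
Z_n=-s\int[d\bk]\,F_n .
\label{Zn}
\end{equation}
When Eq.~(\ref{F}) is summed over an isolated set, the terms internal to the set cancel in pairs and the result is bounded. For one band of the set they do not cancel, and even the existence of Eq.~(\ref{Zn}) is in question.

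\subsection{Earlier approaches to connected bands}

Marzari and Vanderbilt~\cite{MV} divided the charge of a connected set among its maximally localized Wannier functions. Perturbation theories for such functions are available~\cite{GeLu,LP}, and the approach has recently been applied to glasses~\cite{glass}. These functions mix the bands, and the individual contributions depend on the gauge that defines them.

The curvature of a single band has been analyzed near Weyl points in connection with the anomalous Hall effect~\cite{Haldane,GSV}. Polarization and pumping have been studied for particular nodal points and lines~\cite{RH,YZM,Ishizuka}. These works start from a specified type of contact. Finally, sums of Eq.~(\ref{F}) up to a Fermi level define the nonadiabatic Born charges of doped crystals~\cite{Bistoni,DCS}. The window formula of Sec.~IV is the rigid-band version of that expression. What we add there is its convergence for arbitrary contacts and its two alternative forms.

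\section{Analysis of the singularities at band contacts}

\subsection{Tame functions}

We call a set or a function {\it tame} when it is globally subanalytic. Three known properties will be used.

(T1) Sets defined by polynomial inequalities are tame. So is the restriction to a compact box of a function analytic near that box. Anything defined from tame objects by a finite formula, with quantifiers over real numbers, is tame. This includes closures, limits, derivatives, and the eigenvalues and spectral projectors of a matrix~\cite{DM}.

(T2) A tame set is a finite union of connected analytic manifolds. Closure and projection do not increase its dimension. A tame function is analytic outside a tame set of lower dimension, and in one variable it is piecewise monotone. The fibers of a tame subset of $\mathbb{R}^m\times\mathbb{R}^l$ over $\mathbb{R}^m$ have a uniformly bounded number of connected components. If the subset has dimension $d$, almost every fiber has dimension at most $d-m$, and is empty if $d<m$~\cite{DM}.

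(T3) In a tame family of sets, the parameters for which the volume is finite form a tame set. On that set the volume is a polynomial in tame functions and their logarithms~\cite{CLR}. In particular, for one parameter $t\to\infty$, a finite volume is either eventually zero or asymptotic to $c\,t^{-r}(\ln t)^j$, with $c>0$ and an integer $j\ge0$.

Two consequences follow for a tame function $g\ge0$ on a bounded box.

(a) If $\int g(t,y)\,dy$ is finite for almost every real $t$, it is finite for all but finitely many $t$. Indeed, the integral is the volume under a graph. The exceptional set is therefore tame, and a tame null subset of $\mathbb{R}$ is finite.

(b) If $g$ is integrable, then $g^p$ is integrable for some $p>1$. Indeed, the volume of $\{g>t\}$ is integrable in $t$. Unless $g$ is essentially bounded, this forces $r>1$, and any $p$ between $1$ and $r$ will do.

\subsection{Two bounds on the band projectors}

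Cover ${\rm BZ}\times[0,1]$ by finitely many compact boxes, each carrying an analytic orthonormal basis $e_1,\dots,e_M$ of the occupied space. A family of projectors $P=\sum p_{ij}|e_i\rangle\langle e_j|$ is called tame if the $p_{ij}$ are tame. By (T1), this is the case for the spectral projector $P_a$ on the $a$th {\it distinct} occupied eigenvalue $\epsilon_a$. We set $P_a=0$ where there are fewer than $a$ such eigenvalues. For a tame $P$, the curvature $F[P]$ and the Hilbert-Schmidt norm $\|\partial_kP\|$ are tame as well.

Let $g_1$ and $g_2$ be real or imaginary parts of entries of $p$, so that $|g_i|\le1$. On a line, the solutions of $g_1=y$ with $\partial_kg_1\ne0$ are isolated. By (T2), their number is bounded by an integer $N$ that depends neither on $y$ nor on the line. The same holds, on a slice, for the solutions of $(g_1,g_2)=(y_1,y_2)$ at which the map is smooth with nonzero Jacobian. The change-of-variables formula then gives, in each box,
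\begin{equation}
\int|\partial_kg_1|\,dk\le2N,\qquad
\iint|\partial_\lambda g_1\,\partial_kg_2-\partial_kg_1\,\partial_\lambda g_2|\,dk\,d\lambda\le4N .
\label{count}
\end{equation}
The first inequality also holds with $\lambda$ in place of $k$.

The derivatives of the $e_i$ are bounded. The part of $F[P]$ that is quadratic in the derivatives of $p$ is
\[
i\sum_{ijl}p_{ij}\,(\partial_\lambda p_{jl}\,\partial_kp_{li}-\partial_kp_{jl}\,\partial_\lambda p_{li}),
\]
a combination of Jacobians with bounded coefficients. The remaining terms are at most linear in these derivatives, again with bounded coefficients. For any tame $P$ there is therefore a constant $C$ such that, on every line and every slice,
\begin{equation}
\int\|\partial_kP\|\,dk\le C,\qquad\iint|F[P]|\,dk\,d\lambda\le C .
\label{bounds}
\end{equation}

The first bound is a uniform version of the known bounded variation of the eigenvectors of analytic matrices~\cite{Rainer}. The counting argument is the one used to bound the total curvature of tame manifolds~\cite{Grandjean}. The Jacobian structure is essential for the second bound, since $\|\partial_kP\|\,\|\partial_\lambda P\|$ is not integrable on a slice through a conical point.

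\section{A decomposition into energy windows}

\subsection{Convergence at any geometry}

Let $f(\epsilon)$ be a bounded real weight. We write $f_a=f(\epsilon_a)$ for occupied levels and $f_a=0$ for empty ones, and define
\begin{equation}
R_f=is\sum_{a\ne b}\frac{f_a-f_b}{(\epsilon_a-\epsilon_b)^2}\,P_bVP_a ,\qquad
Z[f]=-\int[d\bk]\Tr\,(R_fW).
\label{Zf}
\end{equation}
Here the sum runs over all levels. Where the bands are nondegenerate, Eq.~(\ref{F}) gives $\Tr(R_fW)=s\sum_nf_nF_n$. The quantity $Z[f]$ is gauge invariant and linear in $f$, and $Z[1]=Z^{el}$. If $f$ selects an isolated set, it is the contribution of Ref.~\cite{GG}.

Differentiating $HP_a=\epsilon_aP_a$ gives $P_bVP_a=(\epsilon_a-\epsilon_b)P_b\,\partial_kP_a$ for $b\neq a$. The part of $R_f$ that involves empty states is then
\[
is\sum_a^{occ}f_a\,(\epsilon_a-H)^{-1}(1-\Pi)(\partial_k\Pi)P_a+{\rm h.c.}
\]
Adding the occupied pairs, we find for the trace norm
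\begin{equation}
\|R_f\|_1\le\frac{2sM}{E_g}\,\|\partial_k\Pi\|\sup|f|
+sM\sum_{a\ne b}^{occ}\left|\frac{f_a-f_b}{\epsilon_a-\epsilon_b}\right|\,\|\partial_kP_a\| .
\label{Rbound}
\end{equation}

Suppose first that $f$ is Lipschitz. The divided differences are then bounded. By Eq.~(\ref{bounds}), the integral of $\|R_f\|_1$ on a line is bounded uniformly in $\bk_\perp$ and $\lambda$. If the degeneracies at $\lambda_0$ form a set of dimension at most one, almost every line avoids them. The integral of $\Tr(R_fW)$ on such a line is continuous at $\lambda_0$, and by dominated convergence so is $Z[f]$.

Take next the sharp window $f(\epsilon)=\theta(E-\epsilon)$. The last sum in Eq.~(\ref{Rbound}) is a tame function of $(E,\bk)$. Since $\int|f_a-f_b|\,dE=|\epsilon_a-\epsilon_b|$, its integral over $E$ and $\bk$ is finite by Eq.~(\ref{bounds}). Consequence (a) applies, and we have proved the following.

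\medskip\noindent{\bf Result 1.} {\it At every geometry, and for arbitrary degeneracies, $\int[d\bk]\,\|R_f\|_1$ is finite for every Lipschitz window, so that Eq.~(\ref{Zf}) converges absolutely. The same holds for every sharp window whose edges avoid a finite set of energies, which does not depend on the displaced atom. For a Lipschitz window, $Z[f]$ is bounded along an analytic path, and continuous wherever the bands touch only at points or along curves.}

\subsection{The partial charge as an atomic force}

Write $\langle\rho,W\rangle=\int[d\bk]\Tr(\rho W)$ for a Hermitian density matrix $\rho$ with $\int[d\bk]\|\rho\|_1<\infty$. Let $\chi_0$ be the independent-particle response of the whole occupied manifold. Let $K$ be the Hartree and exchange-correlation kernel, without its macroscopic part. Both are symmetric:
\[
\langle\chi_0W,W'\rangle=\langle\chi_0W',W\rangle,\qquad
\langle\rho,K\rho'\rangle=\langle\rho',K\rho\rangle .
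\]
We suppose $K$ bounded, as it is when the potential is expanded in finitely many plane waves. We also suppose $1-\chi_0K$ invertible, which is the condition for the usual linear response to be well defined.

If $v$ is the bare perturbation due to the displacement, the self-consistent equations are $W=v+K\rho_\tau$ and $\rho_\tau=\chi_0W$. Now $R_1$ is the unscreened response of the density matrix to a unit electric field, and $R_f$ is the part of it that originates in the window. We let {\it all} the electrons screen this part:
\begin{equation}
\rho_f=R_f+\chi_0K\rho_f .
\label{rhof}
\end{equation}
By Result~1, this equation has a unique solution even when the window cuts through connected bands. The two symmetries give
\[
\langle R_f,W\rangle=\langle\rho_f,W\rangle-\langle\chi_0W,K\rho_f\rangle
=\langle\rho_f,W-K\rho_\tau\rangle ,
\]
that is,
\begin{equation}
Z[f]=-\langle\rho_f,v\rangle .
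\label{force}
\end{equation}
This is the Hellmann-Feynman force exerted on the atom by $\rho_f$. The step is an instance of the interchange, or $Z$-vector, technique~\cite{HS}.

It also explains the disagreement found in Ref.~\cite{GG}. The force decomposition considered there is $-\langle R_f+\chi_fK\rho_1,v\rangle$, where $\chi_f$ is the independent-particle response of the selected bands. It attributes the screening charge to the electrons that respond. Equation~(\ref{force}) attributes it to the electrons whose polarization is being screened. The difference, $\langle\chi_0K\rho_f-\chi_fK\rho_1,v\rangle$, vanishes after summation over all the sets, but in general not for each set.

\subsection{The partial charge as a stationary expression}

For trial density matrices $\rho$ and $\sigma$, define
\begin{equation}
{\cal Z}_f[\rho,\sigma]=-\langle R_f,v+K\rho\rangle+\langle\rho-\chi_0(v+K\rho),K\sigma\rangle .
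\label{stat}
\end{equation}
Functionals of this kind are familiar for total responses~\cite{GL,CPM}. Put $\rho=\rho_\tau+\delta\rho$ and $\sigma=\rho_f+\delta\sigma$. The terms linear in the errors add up to $\langle\rho_f-\chi_0K\rho_f-R_f,K\delta\rho\rangle$, which vanishes by Eq.~(\ref{rhof}). There remains exactly
\[
{\cal Z}_f=Z[f]+\langle(1-\chi_0K)\delta\rho,K\delta\sigma\rangle .
\]

\medskip\noindent{\bf Result 2.} {\it For every window of Result~1, the polarization formula~(\ref{Zf}), the force formula~(\ref{force}) and the stationary value of Eq.~(\ref{stat}) coincide. The error of the last is bilinear in the errors of the two responses.}
\medskip

Equation~(\ref{rhof}) does not refer to any atom. Three self-consistent calculations per window, one for each field direction, therefore give the partial tensors of all the atoms. The polarization route needs three per atom.

\section{A decomposition into individual bands}

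\subsection{Following a band along the path}

To speak of individual bands, we must exclude degeneracies that hold identically. We thus suppose that the occupied levels are distinct for at least one value of $(\bk,\lambda)$. The discriminant $D=\prod_{n<m}(\epsilon_n-\epsilon_m)^2$ of the occupied bands is then a nonzero analytic function.

Outside a tame set of dimension at most two, the zero set of $D$ is an analytic hypersurface $t=0$ along which $D$ vanishes to a locally constant order. There $D$ is a power of the local coordinate $t$ times a nonvanishing function. An analytic Hermitian matrix whose discriminant is a monomial times a nonvanishing function can be diagonalized, locally, by an analytic unitary matrix~\cite{PR}. Let $\Sigma$ be the set of points of ${\rm BZ}\times[0,1]$ near which the $M$ rank-one eigenprojectors {\it cannot} be chosen analytic. It follows that $\Sigma$ lies in a tame set of dimension at most two. Almost every slice therefore meets $\Sigma$ in finitely many points. Outside $\Sigma$, the analytic eigenprojectors are unique up to a permutation, because $D\ne0$ on a dense set.

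We label the bands by increasing energy at $\lambda=0^+$. This defines tame projectors $P_n(\bk,0)$, which we continue analytically in $\lambda$. Let ${\cal C}\subset{\rm BZ}$ be a closed tame set of dimension at most two that contains the projection of $\Sigma$, the wavevectors with $D(\bk,\cdot)\equiv0$, and the discontinuities of the $P_n(\bk,0)$. Then $P_n$ is analytic on $({\rm BZ}\setminus{\cal C})\times[0,1]$. Almost every line meets ${\cal C}$ in a finite and uniformly bounded number of points, which we call {\it cuts}.

The sums $\sum_n|F_n|$ and $\sum_n\|\partial_kP_n\|$ do not depend on the labels. Where $D\neq0$ they equal the same sums for the $P_a$, and elsewhere they are the continuous extensions of those sums. They are therefore tame. By Eq.~(\ref{bounds}), the first is integrable over $(\bk,\lambda)$. The second is integrable over $\bk$ for every $\lambda$; if $D(\cdot,\lambda)\equiv0$, this follows from Fatou's lemma. Consequences (a) and (b) now give the following.

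\medskip\noindent{\bf Result 3.} {\it Along an analytic path, the single-band charges~(\ref{Zn}) converge absolutely, and add up to $Z^{el}$, for all but finitely many $\lambda$. Moreover, $|F_n|^p$ is integrable over $(\bk,\lambda)$ for some $p>1$. In particular, $Z_n(\lambda)$ is integrable through the exceptional geometries.}

\subsection{The displacement of the center of a single-band Wannier function}

Let $u^0(\bk)$ be a normalized vector in the range of $P_n(\bk,0)$, in a periodic gauge. We call it {\it admissible} if two conditions hold. On almost every line, it is absolutely continuous except where $P_n(\bk,0)$ jumps. In addition, $\|\partial_ku^0\|^p$ is integrable over the zone for some $p>1$.

The usual projection method provides such a gauge. By compactness, there are finitely many compactly supported orbitals whose Bloch sums $\phi_j(\bk)$, projected by $\Pi$, span the occupied space at every $\bk$. Put $\phi=\sum z_j\phi_j$ and $u^0=P_n\phi/\|P_n\phi\|$. At given $\bk$, the equation $P_n\phi=0$ imposes two real conditions on the coefficients $z$. By (T2), for almost every $z$ it holds on a set of wavevectors of dimension at most one, which almost every line misses. The same is true for the one-sided limits of $P_n$ along the lines. The function $u^0$ is then tame and bounded, and on almost every line it jumps only where $P_n$ does. It is admissible by the first of Eqs.~(\ref{count}) and by (b). One choice of $z$ serves for all three directions.

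Starting from any admissible $u^0$, we impose the diagonal gauge of Ref.~\cite{GG} at each point of the path:
\begin{equation}
\partial_\lambda u=[\partial_\lambda P_n,P_n]\,u,\qquad u(\bk,0)=u^0(\bk),\qquad
w_\lambda({\bf r})=\int[d\bk]\,e^{i\bk\cdot{\bf r}}u(\bk,\lambda;{\bf r}).
\label{transport}
\end{equation}
This is Kato's parallel transport~\cite{Kato}. It keeps $u$ normalized and in band $n$, with $\langle u|\partial_\lambda u\rangle=0$. The lattice translates of $w_\lambda$ form an orthonormal basis of that band alone. Since $w_\lambda$ may decay slowly, we define its center by
\begin{equation}
X(\lambda)=\lim_{\delta\to0^+}\int\frac{\sin\delta x}{\delta}\,|w_\lambda|^2\,d{\bf r}
=\lim_{\delta\to0^+}\frac1\delta\int[d\bk]\im\langle u(k+\delta)|u(k)\rangle .
\label{X}
\end{equation}
The second form is Parseval's identity. Whenever $\int|x||w_\lambda|^2$ is finite, $X$ is the ordinary center of gravity.

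Between the cuts, put $A=i\langle u|\partial_ku\rangle$. Differentiating $\langle u|\partial_\lambda u\rangle=0$ and $u=P_nu$ with respect to $k$, we obtain
\begin{equation}
\partial_\lambda A=F_n,\qquad\partial_ku=(\partial_kP_n)u-iAu .
\label{A}
\end{equation}
Consequently,
\begin{equation}
\|\partial_ku\|\le\|\partial_kP_n\|+\|\partial_ku^0\|+\int_0^1|F_n|\,d\lambda' .
\label{du}
\end{equation}
By Sec.~V\,A and (b), for each $\lambda$ the right-hand side belongs to $L^p({\rm BZ})$ for some $p$ with $1<p\le2$. On almost every line, $u$ thus has bounded variation, with jumps only at the cuts. Its total variation is integrable over $\bk_\perp$.

On such a line, write $u(k+\delta)-u(k)$ as the integral of the measure $du$. Exchanging the integrations gives
\[
\frac1\delta\int dk\,\im\langle u(k+\delta)|u(k)\rangle
=\im\int\Big\langle du(k')\Big|\frac1\delta\int_{k'-\delta}^{k'}u(k)\,dk\Big\rangle .
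\]
The ket has norm at most one and tends to $u(k'^-)$. The whole expression is therefore bounded by the total variation, and tends to $\int A\,dk+\sum_c\im\langle u(c^+)|u(c^-)\rangle$, where $c$ runs over the cuts. By dominated convergence in $\bk_\perp$, the limit~(\ref{X}) exists and equals $\int[d\bk]A+J$, with
\begin{equation}
J(\lambda)=\int\frac{d\bk_\perp}{(2\pi)^3}\sum_c\im\langle u(c^+,\lambda)|u(c^-,\lambda)\rangle .
\label{J}
\end{equation}
Integrating the first of Eqs.~(\ref{A}), which Result~3 allows, we arrive at
\begin{equation}
\int_0^1Z_n(\lambda)\,d\lambda=-s\,[X(1)-X(0)]+s\,[J(1)-J(0)] .
\label{main}
\end{equation}

\subsection{The contribution of the cuts}

We call a point of a slice {\it conical} if the only degeneracy there is between two bands, described by a matrix $\epsilon+{\bf d}\cdot\boldsymbol\sigma$, and if the differential of ${\bf d}$ along the slice has rank two. Suppose that almost every slice meets $\Sigma$ at most in conical points with $0<\lambda<1$.

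Consider a cut $c$ in such a slice, and the thin rectangle $|k-c|\le\eta$, $0\le\lambda\le1$. In this rectangle, with the conical points removed, the analytic eigenprojectors are single valued, since around a conical point they can be labeled by their energies. On each side of the cut, $P_n$ is one of these branches. If the two branches differ, they are orthogonal, and the overlap in Eq.~(\ref{J}) vanishes at $\lambda=0$ and at $\lambda=1$.

If they are the same, $u^0$ is continuous at $c$ and the overlap at $\lambda=0$ is $1$. The overlap at $\lambda=1$ is then the limit, for $\eta\to0$, of the Berry phase factor around the rectangle. By Stokes' theorem, this is the product of the factors around infinitesimal circles enclosing the conical points, times a phase given by the flux of $F_n$. That flux tends to zero with $\eta$, because $F_n$ is integrable on the slice. On a shrinking circle, ${\bf d}/|{\bf d}|$ converges with its derivative to a great circle described once. The circle thus gives $-1$ if band $n$ takes part in the cone, and $+1$ otherwise. All the overlaps are real, and $J(0)=J(1)=0$.

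A stronger conclusion holds if the $n$th level is nondegenerate throughout almost every slice. Then $u$ has no jump on almost every line, so that $J=0$, and Eq.~(\ref{du}) gives
\[
\int|e^{i\delta x}-1|^2|w_\lambda|^2d{\bf r}=\int[d\bk]\,\|u(k+\delta)-u(k)\|^2
\le2^{2-p}\delta^p\int[d\bk]\,\|\partial_ku\|^p .
\]
The left-hand side is also at most $4$, so it is integrable against $d\delta/\delta^2$ on $(0,\infty)$. Since $\int_0^\infty|e^{i\delta x}-1|^2d\delta/\delta^2=\pi|x|$, the first moment of $w_\lambda$ is finite. We can now state the main result.

\medskip\noindent{\bf Result 4.} {\it For arbitrary contacts and any admissible initial gauge, the center~(\ref{X}) of the single-band Wannier function~(\ref{transport}) exists and obeys Eq.~(\ref{main}). Suppose in addition that, in almost every slice, either (i) the $n$th level is nondegenerate throughout, or (ii) $\Sigma$ consists at most of conical points with $0<\lambda<1$. Then
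\begin{equation}
\int_0^1Z_n(\lambda)\,d\lambda=-s\,[X(1)-X(0)],
\label{clean}
\end{equation}
independently of the initial gauge. If (i) holds in almost every slice, $X$ is an absolutely convergent center of gravity.}
\medskip

Case (i) holds whenever the contacts met along the path project onto a null set of $\bk_\perp$. It covers point nodes of any kind, including their creation and annihilation. It also covers nodal lines that are fixed in the zone, that exist at isolated geometries, or that move in a plane parallel to the $k$ axis. Case (ii) adds nodal surfaces through which the bands continue analytically. By Sard's theorem, it also adds two-band nodal lines that move arbitrarily and disperse linearly in both transverse directions.

Some restriction is needed for the overlaps to be real. Consider ${\bf d}=(\xi^2-\zeta^2,\,2\xi\zeta,\,\mu(\xi^2+\zeta^2))$, where $(\xi,\zeta)$ are coordinates on the slice. Around the origin, ${\bf d}/|{\bf d}|$ describes a circle of latitude twice. The Berry phase is $\pm2\pi(1-\mu/\sqrt{1+\mu^2})$, and its sine enters Eq.~(\ref{J}).

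Equation~(\ref{clean}) concerns a given path. It does not make the single-band polarization a function of the geometry alone. For a closed path, the Chern number of a slice can change with $\bk_\perp$ across the projected orbit of a Weyl point, in line with the pumping mechanism of Ref.~\cite{Ishizuka}.

\section{Illustration at a high-symmetry geometry}

\subsection{A doublet on a fourfold axis}

Consider a spinless crystal with time-reversal symmetry. We displace along $x$ a sublattice that is invariant under inversion and under the group $C_{4v}$ of the $z$ axis. Suppose that a closed segment $I$ of the axis $k_x=k_y=0$ carries a doublet transforming as $(x,y)$ and separated from the other bands. This is the situation of the Ti atom and of the $\Delta_5$ states in cubic BaTiO$_3$. We write $(k_x,k_y)=\varrho(\cos\varphi,\sin\varphi)$.

Projecting the doublet away from the axis and orthonormalizing symmetrically gives an analytic basis with the same symmetry. The product of inversion and time reversal makes the $2\times2$ Hamiltonian $\epsilon+{\bf d}\cdot\boldsymbol\sigma$ real, and the matrix of $W$ imaginary. Under $C_{4v}$, the matrices $\sigma_1$ and $\sigma_3$ transform as $xy$ and $x^2-y^2$, while $\sigma_2$ is odd under the mirrors. Hence
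\[
{\bf d}=\big(2b\,k_xk_y,\;0,\;a(k_x^2-k_y^2)\big)+O(\varrho^4),\qquad
W=c\,k_y\,\sigma_2+O(\varrho^3),
\]
where $a$, $b$ and $c$ depend on $k_z$. We take $ab\neq0$ on $I$.

The matrix of $V$ differs from the $k_x$ derivative of the $2\times2$ Hamiltonian by a commutator of order $\varrho^2$. The other bands give bounded terms in Eq.~(\ref{F}). If the traceless parts of $V$ and $W$ are ${\bf v}\cdot\boldsymbol\sigma$ and ${\bf m}\cdot\boldsymbol\sigma$, the term internal to the doublet is, for the lower and upper bands,
\begin{equation}
F_\mp=\mp\frac{{\bf d}\cdot({\bf v}\times{\bf m})}{2|{\bf d}|^3} .
\label{two}
\end{equation}
We therefore obtain
\begin{equation}
F_\mp=\pm\frac{abc\,\sin^2\varphi}{\varrho^2\,(a^2\cos^22\varphi+b^2\sin^22\varphi)^{3/2}}+O(\varrho^{-1}).
\label{axis}
\end{equation}
The leading term does not change sign with $\varphi$. Wherever $abc\ne0$, its integral across the axis diverges logarithmically, and a circular cutoff does not remove the divergence. Equation~(\ref{Zn}) then fails to converge absolutely. Symmetry does not force $abc$ to vanish, although we have not evaluated it for BaTiO$_3$.

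\subsection{A solvable model}

The effect on the Wannier center can be followed exactly for two occupied orbitals $p_x$, $p_y$ on a tetragonal lattice. We take $H={\bf d}\cdot\boldsymbol\sigma$, with
\[
{\bf d}=(\sin k_x\sin k_y,\;\lambda\sin k_y,\;\cos k_y-\cos k_x).
\]
Put $q=1-\cos k_x\cos k_y$ and $t=|\sin k_y|$. Then $|{\bf d}|^2=q^2+\lambda^2t^2$, and the bands touch only on the fixed lines $(k_x,k_y)=(0,0)$ and $(\pi,\pi)$. Case (i) of Result~4 applies. Equations~(\ref{two}) and~(\ref{clean}) give
\[
F_-=\frac{q\,t^2}{2(q^2+\lambda^2t^2)^{3/2}},\qquad
X(\lambda)-X(0)=\int[d\bk]\,\frac{\lambda t^2}{2q\sqrt{q^2+\lambda^2t^2}} .
\]
Let $Y(k_y)$ be the average of the last integrand over $k_x$. The averages of $1/q$ and $1/q^2$ are $1/t$ and $1/t^3$, and $q\ge t^2/2$. It follows that
\[
\frac{\lambda}{2\sqrt{t^2+4\lambda^2}}\le Y\le\min\Big(\frac12,\frac{\lambda}{2t}\Big).
\]
The averages of the two bounds over $k_y$ agree up to $O(\lambda)$, and
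\begin{equation}
X(\lambda)-X(0)=\frac\lambda\pi\ln\frac1\lambda+O(\lambda).
\label{log}
\end{equation}
The center of gravity is well defined and continuous, but it starts with an infinite slope. No prescription for Eq.~(\ref{Zn}) can thus be finite at every geometry and still equal $-s\,dX/d\lambda$.

At $\lambda=0$, the states below the energy $E$ contribute
\[
-s\int_{q>|E|}[d\bk]\,\frac{t^2}{2q^2}=-\frac{s}{2\pi}\ln\frac1{|E|}+O(1)\qquad(E\to0),
\]
since $q\simeq\varrho^2/2$ near each of the two lines. There is exactly one exceptional energy, $E=0$, so the exceptions of Result~1 cannot be dropped either.

\section{Conclusions}

We have extended the band-by-band analysis of the Born effective charges from isolated sets to bands with arbitrary contacts.

Equation~(\ref{Zn}) defines the charge of an individual band at all but finitely many geometries of an analytic path. Equation~(\ref{main}) relates it exactly to the motion of a Wannier function of that band. For all point nodes and for conical nodal lines, the relation takes the form~(\ref{clean}) known for an isolated band.

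Equations~(\ref{axis}) and~(\ref{log}) show that exceptional geometries exist, and that the symmetry of the cubic perovskites allows them. At such a geometry, a connected set should be divided by energy rather than by band index.

Equation~(\ref{Zf}) provides this division at every geometry. Equations~(\ref{force}) and~(\ref{stat}) give the same values from an atomic force and from a stationary expression, so the three definitions of $Z^*$ remain equivalent window by window.

\end{document}
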